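# The Catchment Threshold of Active Walkers

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lattice version of the Active Walker Model is studied analytically. In simulations, walkers who cross the lattice one after another are eventually caught between two sites, and the number of successful crossings shows an exponential tail. This tail is proved here for strong environments, while in weak ones no walker is ever caught. On large lattices the threshold is determined up to absolute constant factors, for all footprint intensities, weathering times and visibilities. For slow weathering and long sight it is located to within about four per cent. Finally, for faint footprints the position of the maximum of the distribution is shown to obey an inverse law in the coupling, rather than a linear one.

## 1 INTRODUCTION

Agents who change their surroundings and respond to these changes can build large structures, such as the trail systems of ants and pedestrians [2, 3]. The same feedback can also stop them. Self-interacting random walks get stuck on intervals or circuits [4, 5], and microorganisms may localize on their own trails [6]. Robots steered by a potential run into spurious optima [7], or fail to reach a goal which is not an optimum at all [8].

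Schöllmann [1] found such an effect in a lattice model of trail formation. Sooner or later one of his walkers bounced between two sites forever. The distribution $p(n)$ of the number of earlier, successful walkers had a maximum followed by an exponential tail. The position and height of the maximum were fitted by linear functions of the weight $w$ of the environment. These findings were numerical, and I know of no later proof or threshold estimate.

Below we prove the exponential tail and show that it sets in at

$$\frac{w}{1-w}\asymp\frac1{C_{\max}}\Big(\frac1{I\tau}+\frac1s\Big).$$

Here $C_{\max}$ is the maximal comfort, $I$ the footprint intensity, $\tau$ the weathering time and $s$ the visibility. The implied constants are absolute. In particular, they do not depend on the size of the lattice once it is large compared with $s$.

## 2 Active Walker Model

In the model of Helbing et al. [2, 3], a pedestrian is drawn both to his destination and to comfortable ground. Footprints raise the comfort up to a saturation value, and weathering lowers it. By scaling, these authors identified intensity times durability over visibility as a governing parameter. Our threshold changes its form where $I\tau/s$ is of order one.

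Later work adapted the model to slopes [9] or replaced local attraction by least-cost routing [10]. The "trail budget" of [10] corresponds to the number $M$ below. Rigorous results exist for successive random walkers who reinforce the edges of a graph [11], but these walkers feel neither a destination force nor a long-range potential.

## 3 The Discrete Model

The lattice is $\Lambda=\{0,\dots,L\}^2$ with $L\ge3$. The first coordinate is counted from the right border. We write $e_1,e_2$ for the unit vectors, put $\mathbf 1=e_1+e_2$, and call $x_1+x_2$ the *level* of a site $x$.

Each walker receives a start in column $L$ and a destination $d$ in column $0$. All these choices are independent and uniform. Until he reaches $d$, he steps to the nearest neighbour $q$ which maximizes

$$-(1-w)|q-d|+w\sum_{y\ne q}k(|y-q|)\,C(y),\qquad k(r)=e^{-r/s}.$$

The comfort obeys $\dot C=(C_{\min}-C)/\tau+I(C_{\max}-C)$, where the last term acts on visited sites only. These are equations (3)–(5) of [1]. We fix the remaining details as follows.

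- The visibility $s\ge1$ is constant, and ties are broken by a fixed ranking of the sites.
- $C_{\min}=0$, and the ground is initially blank unless stated otherwise. The first walker thus feels only his destination, as in [1].
- The comfort is updated once per crossing, which is the unit of time. Section 4 explains this choice.

Put $\beta=1/\tau$, $\alpha=I+1/\tau$, $C^*=C_{\max}I/\alpha$, $v=C/C^*$ and $\kappa=C^*w/(1-w)$. The walker then maximizes

$$F(q)=-|q-d|+\kappa V(q),\qquad V(q)=\sum_{y\neq q}k(|y-q|)\,v(y).$$

After a crossing along the path $\pi$, the new field is $v'=v+\alpha(1-v)$ on $\pi$ and $v'=(1-\beta)v$ elsewhere. We allow any $0<\beta\le\alpha\le1$, which also covers exact integration of the comfort equation. Hence

$$(1-\alpha)v+\alpha 1_\pi\le v'\le(1-\beta)v+\alpha 1_\pi. \tag{1}$$

A *field* is any function $v:\Lambda\to[0,1]$. We write $U=V+v$ for the potential with the own site included, and set

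$$M=\alpha/\beta=1+I\tau,\qquad W=\min(M,s).$$

A walker who never reaches $d$ is *caught*. Let $N$ be the number of walkers before the first caught one, and $p(n)=\mathbb P(N=n)$.

A finite list of start–destination pairs is *fatal* if one of its walkers is caught, whatever field the first of them finds. Suppose a fatal list of length $n_*$ exists. Disjoint blocks of $n_*$ walkers reproduce it independently, so for every initial field

$$\mathbb P(N\ge jn_*)\le\big(1-(L+1)^{-2n_*}\big)^j,\qquad j\ge1. \tag{2}$$

## 4 First Results

Let $X_t$ be the successive positions of one walker. Since $X_t$ is a neighbour of $X_{t+1}$, the site $X_{t+2}$ ranks at least as high as $X_t$. By this standard monotonicity argument, a caught walker ends on a single edge, his *prison*, as observed in [1]. A successful path never repeats a site, because each step depends only on the position.

Permanent prisons of this kind could not exist if the comfort were updated after every step. Suppose a walker then bounced forever between $a$ and $b$, with $b$ farther from $d$. The field would tend to zero off $\{a,b\}$. A neighbour $q$ of $a$ closer to $d$ than $a$ would satisfy $V(q)-V(b)=k(|q-b|)v(b)+o(1)$, and would eventually beat $b$.

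**Lemma 1.** *If $17\kappa W<1$, no walker is ever caught. For all parameters, $N\ge1/(7\kappa\alpha)$.*

*Proof.* Call a step monotone if it lowers the $\ell^1$ distance to $d$. Up to lattice symmetries, the walker stands at $d+(i,j)$ with $i\ge j\ge0$ and $i\ge1$. Every non-monotone step ends at distance at least $|(i,j+1)|\ge|(i-1,j)|+1$ from $d$. So his step is monotone whenever

$$\kappa\big(V(q)-V(q')\big)<1\quad\text{for all of his neighbours }q,q'. \tag{3}$$

For $|q-q'|\le2$, a termwise comparison gives

$$V(q)-V(q')\le(1-e^{-2/s})V(q)+v(q')\le\frac{2V(q)}{1+s}+v(q'). \tag{4}$$

For any field, $V\le\sum_{j\ge1}8je^{-j/s}\le8s^2$. On a monotone path, $y_1+y_2$ or $y_1-y_2$ takes distinct values, so

$$\sum_{y\in\pi}k(|y-q|)\le\sum_{j\in\mathbb Z}e^{-|j|/(\sqrt2s)}\le1+2\sqrt2s.$$

If $v$ is dominated by a weighted sum of monotone paths with total weight $m$, it follows that

$$V(q)-V(q')\le\min(7m,17s). \tag{5}$$

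After $n$ monotone crossings, (1) allows $m\le\min(\alpha n,M)$. Both claims follow by induction on $n$. ∎

Next we show that a corner can become unreachable. A step which lowers the level and lands on $x$ has the alternative $x+\mathbf 1$, provided this site lies in $\Lambda$. For $d=0$ the step therefore requires

$$\kappa\big(V(x+\mathbf 1)-V(x)\big)\le|x+\mathbf 1|-|x|. \tag{6}$$

Put $g(y)=k(|y-\mathbf 1|)-k(|y|)$. On level $h\ge1$ we have $|y-\mathbf 1|^2=|y|^2-2h+2$ and $|y|\le h$. Since $t\mapsto k(\sqrt t)$ is convex and decreasing,

$$g(y)\ge\gamma_h:=k\big(\sqrt{(h-1)^2+1}\big)-k(h)\ge0. \tag{7}$$

Let $\Gamma_j=\sum_{h=3}^j\gamma_h$. Then $\Gamma_j\le1$, and $\Gamma_j=1-e^{-j/s}+o(1)$ uniformly in $j$ as $s\to\infty$.

**Lemma 2.** *If $\kappa\Gamma_L>\sqrt2$, there is a fatal list. If $L\ge4s$, then $\Gamma_L>1/50$.*

*Proof.* We have

$$V(\mathbf 1)-V(0)=k(\sqrt2)\big(v(0)-v(\mathbf 1)\big)+\sum_{y\ne0,\mathbf 1}g(y)v(y). \tag{8}$$

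Let $n$ walkers reach the corner $0$ in succession. Each visits every level from $0$ to $L$. By (1), the sum of $v$ over each of these levels is then at least $1-(1-\alpha)^n$. Thus (8) is at least $\Gamma_L-2(1-\alpha)^n$. For large $n$ this violates (6) at $x=0$, and the next walker bound for $0$ is caught.

For $h\ge3$ we have $h-\sqrt{(h-1)^2+1}>3/4$, so $\gamma_h\ge3k(h)/(4s)$. Summation gives $\Gamma_L\ge\frac34(e^{-3}-e^{-4})>1/50$. ∎

Both lemmas are explicit and apply to lattices of the size used in [1]. Between them remains a factor of order $W$, which is unbounded. We now remove it.

## 5 Caught Walkers

**Theorem 1.** *There is an absolute constant $K$ such that the following holds whenever $L\ge Ks\log(2s)$.*

*(a) If $\kappa W<1/17$, no walker is ever caught.*

*(b) If $\kappa W\ge K$, there is a fatal list. Hence there is $\gamma>0$ such that $\mathbb P(N\ge n)\le2e^{-\gamma n}$ for every $n$ and every initial field.*

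*(c) If $7\kappa<1$, or if $L$ is large enough in terms of $\kappa,s,\beta$, then $\mathbb P(N\ge n)\ge(L+1)^{-2n}$. So the tail is not faster than exponential.*

In the original parameters,

$$\frac1{\kappa W}=\frac{1-w}{wC_{\max}}\max\Big(\frac1{I\tau},\ \frac1s+\frac1{sI\tau}\Big).$$

The maximum lies between $\frac12\big(\frac1{I\tau}+\frac1s\big)$ and $\frac1{I\tau}+\frac1s$. This gives the law stated in the introduction. When weathering is slow, the constant can almost be determined.

**Theorem 2.** *For every $\varepsilon>0$ there is $K_\varepsilon$ such that the following holds for $s\ge K_\varepsilon$.*

*(a) If $\kappa s\le0.48$, no field on any lattice catches a walker.*

*(b) If $\kappa s\ge\frac12+\varepsilon$, $M\ge K_\varepsilon s$ and $L\ge K_\varepsilon s\log s$, there is a fatal list.*

### The lower bounds in Theorem 1

Part (a) is Lemma 1. For (c) with $7\kappa<1$, send all walkers along one row. By (3) and (5) with $m=1$, each goes straight.

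In general, send them cyclically along $J$ rows spaced $D$ apart. The row about to be used has $v\le(1-\beta)^{J-1}$. Choosing first $J$ and then $D$ large makes $\kappa V<1$ on this row and the two adjacent ones, so (3) applies again. The rows fit if $L\ge JD$. In either case, the first $n$ walkers follow the prescription with probability $(L+1)^{-2n}$. ∎

### Construction of a fatal list

We prove Theorems 1(b) and 2(b) together. If either fails, there is a sequence of parameter sets without a fatal list along which $L/(s\log 2s)\to\infty$. By Lemma 2, $\kappa$ is bounded along it. Passing to a subsequence, we are in one of two cases:

- **(I)** $\kappa s\to\infty$ and $\kappa M\to\infty$;
- **(II)** $\kappa s\to\sigma\in(\frac12,\infty)$ and $M/s\to\infty$.

In both cases $s$, $M$ and $\kappa M$ tend to infinity. The symbol $o(1)$ refers to this sequence. We construct a fatal list for all of its late members. In doing so we may assume that every walker sent so far has arrived.

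**Step 1: $\kappa\ge1.3$.** Put $n=\lceil200/\alpha\rceil$ and send $2n$ walkers to $0$. Each steps from level $2$ to a site $x\in\{e_1,e_2\}$. His crossing changes $2-v(e_1)-v(e_2)\in[0,2]$ by at most $\beta-\alpha(1-v(x))$. So one of the last $n$ walkers finds

$$1-v(x)\le\frac2{\alpha n}+\frac1M\le0.01+o(1).$$

In the field which he sees, the levels $3,\dots,L$ each carry mass at least $1-e^{-200}$.

Now $U(x+\mathbf 1)-U(x)=\sum_zg(z-x)v(z)$. The three sites on levels $0$ and $1$ contribute $O(1/s)$. On level $h+1\ge2$ we have $|z-x|\le h+2$, so the argument for (7) gives

$$g(z-x)\ge k\big(\sqrt{(h+1)^2+5}\big)-k(h+2)\ge0.$$

These bounds sum to $1-o(1)$ over $2\le h<L$. Since $v(x)-v(x+\mathbf 1)\ge-0.01-o(1)$, we get $V(x+\mathbf 1)-V(x)\ge0.98$. This contradicts (6), because $1.3\cdot0.98>\sqrt5-1$.

From now on $\kappa\le1.3$.

**Step 2: the potential of a row.** Let $U_j(z)=\sum_{i=0}^Lk(|z-(i,j)|)$ and $t=|z_2-j|$. Horizontal differences telescope:

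$$U_j(z+e_1)-U_j(z)=k\big(|(z_1+1,t)|\big)-k\big(|(L-z_1,t)|\big). \tag{9}$$

Vertical differences satisfy

$$|U_j(z+e_2)-U_j(z)|\le\min\Big(5\sqrt{(t+1)/s},\ 4e^{-(t-1)/(\sqrt2s)}\Big). \tag{10}$$

Indeed, the site at horizontal offset $i$ contributes at most $s^{-1}\min\big(1,(t+1)/|i|\big)\,k(r)$, where $r$ is the smaller of its two distances. For the first bound, use $r\ge|i|$ and split the sum at $|i|=\sqrt{(t+1)s}$. For the second, use $r\ge(|i|+t-1)/\sqrt2$.

We also need that the Hessian of $y\mapsto k(|y|)$ has norm at most $\big(s^{-2}+(s|y|)^{-1}\big)k(|y|)$. Consequently, its second differences have absolute sum $O(1)$ over $\mathbb Z^2$, uniformly in $s$.

**Step 3: erasing the past.** Send walkers from $(L,L)$ to $d=(0,L)$. Let $j+2\le L/10$, and suppose that $v\le s^{-2}$ on all rows below $j$. A walker on row $j+1$ compares $q=(i,j)$ with $q'=(i,j+2)$. By convexity of the distance,

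$$|q-d|-|q'-d|\ge1.8/\sqrt{1.81}>1.33.$$

In $U(q)-U(q')$, the rows above $j$ contribute at most $0$. Row $j$ contributes $O(s^{-1/2})$ by (10), and the lower rows contribute $O(1/s)$ by (4). Thus $\kappa(V(q)-V(q'))\le1.3+o(1)$, and $q'$ beats $q$.

So no walker enters row $j$ or the rows below it. After $\lceil2\beta^{-1}\log s\rceil$ further walkers, $v\le s^{-2}$ holds on row $j$ too. By induction, a fixed number of walkers achieves this on all rows up to $L/10-2$, whatever the initial field.

The update is affine. So any later field is the sum of a remainder, dominated by the present field, and the field which the later paths would create on blank ground. In rows up to $L/20$, the remainder is at most $s^{-2}$ and has potential

$$O\big(1+s^2e^{-L/(50s)}\big)=O(1).$$

By (4) it changes comparisons of $F$ there by $O(1/s)$. All later comparisons take place in these rows and have margins much larger than $1/s$. We may therefore treat the ground as blank.

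Until the last walker, the field will have a constant value $v_j$ on each row $j$. Put

$$H(z)=\kappa\big(U(z+e_1)-U(z)\big),\qquad Y(z)=\kappa\big(U(z+e_2)-U(z)\big).$$

A walker from $(L,j)$ to $(0,j)$ goes straight if

$$\max H+\max|Y|+\kappa v_j\le1-c \tag{11}$$

for a fixed $c>0$, the maxima being taken over rows $j-1$ and $j$. Indeed, compared with the forward step, a side step loses at least $1$ in distance and gains at most the left side of (11). A back step loses $2$ and gains at most $2\max H$.

**Step 4: a background.** Let $\theta>0$ be a small absolute constant, fixed in Step 5. We produce a row $j_0=O(s)$, a constant $\delta\in(0,1]$, and a field such that for $|z_2-j_0|\le7s$

$$H\le1-\delta+\theta\delta,\qquad|Y|\le\theta\delta,\qquad H\ge1-\delta-\theta\delta\ \text{ if }z_1\le1. \tag{12}$$

We also need two sets of $R$ blank rows each,

$$A\subset j_0+(\theta s,2\theta s],\qquad B\subset j_0+5s+(2\theta s,3\theta s],$$

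with $R\to\infty$ and $\kappa R\ge\delta/\theta$.

In case (I), take $j_0=0$, $\delta=1$, $R=\lfloor\theta s\rfloor$ and the blank field.

In case (II), put $\rho=1-1/(2\sigma)$ and $\delta=\rho\theta^2/5$. Let $G$ be a large fixed integer and $j_0=\lceil2Gs\rceil$. For $1\le l\le G(1-\delta)/(2\sigma)$, layer $l$ consists of the rows

$$j\equiv l\pmod G,\qquad|j-j_0|\le(G+l)s.$$

Lay the layers in turn, sending $\lceil\alpha^{-1}\log G\rceil$ successive walkers along each row. This takes $O(s/\alpha)$ walkers, so weathering changes the field by only $O(s/M)=o(1)$. All finished rows thus have a common value in $[1-1/G,1]$, up to $o(1)$. In the next two estimates, the constants in $O(1/G)$ depend only on $\sigma$.

*Horizontal force.* By (9), each layer adds at most $2\sigma/G+o(1)$ to $H$. Hence $H\le1-\delta+o(1)$ throughout the construction. At its end, (9) also gives $H\ge1-\delta-O(1/G)-o(1)$ for $z_1\le1$ and $|z_2-j_0|\le7s$.

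*Vertical force.* By (10), the unfinished layer adds $O(1/G)+o(1)$ to $|Y|$. For a finished layer, note that

$$U_j(z+e_2)-U_j(z)=U_{j-1}(z)-U_j(z).$$

This sequence has total variation $O(1)$ in $j$, by Step 2. So its sum over the layer equals $1/G$ times its sum over all rows of the strip occupied by the layer, up to $O(1)$. The latter sum telescopes to two edge terms. Each is $O(se^{-t/(\sqrt2s)})$, where $t$ is the distance from $z$ to that edge. The edges of successive layers are about $s$ apart, and $\kappa\to0$. All layers together therefore give $|Y|\le O(1/G)+o(1)$.

Choose $G$ so large that these errors are below $\theta\delta/2$. Then (11) holds for each walker in turn, so all of them do go straight. At the end (12) holds. A fraction at least $\rho$ of the residue classes is blank, so $R=\lfloor\rho\theta s/2\rfloor$ is admissible.

**Step 5: two bands.** A straight walker cannot pass a place where $H>1$. We therefore bring $H$ just below $1$ near $j_0$, and add the rest from a distance.

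Send $n_A=\lceil0.998\,\delta/(\kappa\alpha)\rceil$ walkers cyclically along the rows of $A$. Then send $n_B=\lceil\delta/(2\kappa\alpha)\rceil$ walkers cyclically along those of $B$. Weathering during this time is negligible, since

$$\beta(n_A+n_B)\le\frac{1.5}{\kappa M}+\frac2M\to0.$$

In particular, the background continues to satisfy (12). Each walker finds on his own row $v_j\le\delta/(\kappa R)\le\theta$, so that $\kappa v_j\le\delta/R=o(1)$.

Write $m_A=\kappa\sum_{j\in A}v_j$, and define $m_B$ likewise. A walker in $A$ finds $m_A<0.998\,\delta$. By (9), (10) and (12), the left side of (11) is at most

$$1-\delta+0.998\,\delta+O(\sqrt\theta)\,\delta.$$

A walker in $B$ finds $m_B<\delta/2$ and $m_A\le0.998\,\delta+\kappa\alpha\le2.3\,\delta$. The band $A$ is at distance at least $5s$, so it contributes at most

$$2.3\,\delta\big(e^{-5}+4e^{-5/\sqrt2}+o(1)\big)<0.3\,\delta.$$

His left side is thus at most $1-0.2\,\delta+O(\sqrt\theta)\,\delta$. The constants in $O(\sqrt\theta)$ are absolute. For small $\theta$, all these walkers go straight.

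Each of them adds at least $\alpha(1-\theta)$ to his row. At the end,

$$m_A\ge0.998\,\delta\,(1-\theta-o(1)),\qquad m_B\ge\tfrac12\delta\,(1-\theta-o(1)).$$

Since $0.998+\frac12e^{-5}>1.0013$, (9) and (12) give, for small $\theta$,

$$H(z)\ge1+\delta/1000\qquad\text{if }z_1\le1\text{ and }|z_2-j_0|\le\sqrt s+1. \tag{13}$$

We fix $\theta<1/2000$ small enough for all these estimates.

**Step 6: the last walker.** Send a walker to $(0,j_0)$. Put $j_1=j_0+\lfloor\sqrt s\rfloor$. We show that he cannot enter the segment $\{(0,j):j\le j_1\}$, which contains his destination.

To enter from $(1,j)$, he must prefer $(0,j)$ to $(2,j)$. With $t=|j-j_0|$, this requires

$$H(0,j)+H(1,j)\le\sqrt{4+t^2}-t\le\min(2,2/t).$$

For $t\le\sqrt s$, (13) forbids this. Larger $t$ occurs only in case (II), and then $t=O(s)$. By (9), every row contributes nonnegatively to $H$ in columns $0$ and $1$, and $A$ contributes at least a positive constant. This exceeds $2/\sqrt s$.

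To enter from $(0,j_1+1)$, he must prefer $(0,j_1)$ to $(1,j_1+1)$. This requires

$$H(0,j_1+1)+Y(0,j_1)-\kappa v_{j_1+1}\le1+o(1).$$

Both bands lie above these sites, so $Y\ge-\theta\delta$. The term $\kappa v_{j_1+1}$ is zero in case (I) and $o(1)$ in case (II). Again (13) gives a contradiction.

The last walker is caught. The list did not depend on the initial field, so it is fatal. Together with (2), this proves Theorems 1(b) and 2(b). ∎

### Absence of prisons

Suppose Theorem 2(a) fails. Then there is a sequence with $s\to\infty$ and $\kappa s\le0.48$ in which each member has a prison $\{a,b\}$. Adjacent sites have different distances from $d$; let $b$ be the farther one. Put

$$f=\frac\kappa s\sum_{y\ne a}v(y)\,k(|y-a|)\,\frac{y-a}{|y-a|}.$$

By the Hessian bound of Step 2, $\kappa(V(q)-V(a))=f\cdot(q-a)+O(\kappa)$ for $|q-a|\le2$. Here $\kappa\to0$.

To bound $f$ in the direction $(\cos\phi,\sin\phi)$, keep only the positive terms, set $v=1$, and pass to the integral. This gives $\kappa s\,(2+o(1))$. If $a$ stays at bounded distance from column $0$, only a half-plane contributes, and the bound becomes $\kappa s\,(1+\cos\phi+o(1))$. Along a subsequence, $f$ thus converges to a vector, again called $f$, with $|f|\le0.96$. In the bounded case, $f$ lies in the disc with centre $(0.48,0)$ and radius $0.48$.

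Move the origin to $d$ and reflect vertically if necessary, so that $a$ and $b$ lie in the first quadrant. If $b$ is on an axis, the walker at $a$ prefers $b$ to the opposite neighbour, which forces $|f|\ge1$. So $b=(i+1,j+1)$ with $i,j\ge0$, and $a$ is $(i,j+1)$ or $(i+1,j)$. Define

$$Q(i,j)=|(i+1,j+1)|-|(i,j)|,\qquad T(i,j)=\tfrac12\big(|(i+1,j+1)|-|(i-1,j+1)|\big).$$

Up to errors $o(1)$,

$$f_1+f_2\ge Q(i,j),\qquad f_1\ge T(i,j)\ \ (i\ge1),\qquad f_2\ge T(j,i)\ \ (j\ge1). \tag{14}$$

The first inequality says that $b$ beats $(i,j)$. If $a=(i,j+1)$, the second says that $b$ beats $(i-1,j+1)$. If $a=(i+1,j)$, then $a$ beats $(i,j+1)$. Adding this to the first inequality yields

$$2f_1\ge\big[|(i+1,j+1)|-|(i,j+1)|\big]+\big[|(i+1,j)|-|(i,j)|\big].$$

This is at least $2T(i,j)$, because horizontal increments of the norm grow with $i$ and shrink with $j$. The third inequality is symmetric to the second.

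Writing the differences of norms through differences of squares, and using $x+y\le\sqrt{2(x^2+y^2)}$, we get

$$T(i,j)\ge\frac{i}{\sqrt{i^2+1+(j+1)^2}},\qquad Q(i,j)\ge\frac{c_1+c_2}{\sqrt{|c|^2+1/2}},\quad c=(i+\tfrac12,j+\tfrac12). \tag{15}$$

If $i+j$ is unbounded, (14) and (15) give $|f|\ge1$, a contradiction. So we may take $(i,j)$ constant. Then $f$ lies in the disc, and

$$f_1\le0.96,\qquad f_2\le0.48,\qquad f_1+f_2<1.159,\qquad3f_1+f_2<2.96.$$

Let $u=\max(i,j)$ and $u'=\min(i,j)$. Each of the following cases contradicts (14).

- If $u'=0$ and $u\le2$, then $Q\ge\sqrt{10}-2>1.162$.
- If $u'=0$ and $u\ge4$, then $T(u,0)\ge T(4,0)>0.968$.
- If $(i,j)=(0,3)$, then $f_2\ge T(3,0)>0.94$.
- If $(i,j)=(3,0)$, then $3f_1+f_2\ge2T(3,0)+Q(3,0)>3$.
- If $u'\ge1$ and $u\ge5u'+3$, then (15) gives $T(u,u')\ge8/\sqrt{69}>0.96$.
- If $u'\ge1$ and $u\le5u'+2$, then $t=(u'+\frac12)/(u+\frac12)$ lies in $[\frac15,1]$, and (15) gives $Q\ge(1+t)/\sqrt{1+11t^2/9}>1.17$.

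This proves Theorem 2(a). ∎

### The maximum of $p(n)$

We finally turn to the position of the maximum. Note that $\kappa\alpha=C_{\max}I\,w/(1-w)$.

**Theorem 3.** *Fix $s$ and $L$ such that $s$ and $L/s$ exceed a suitable absolute constant. Let $\kappa\ge10^4(L+1)/s$, and let $\kappa\alpha$ be small enough in terms of $s$ and $L$. Then every maximizer $n_{\rm peak}$ of $p(n)$ satisfies*

$$\frac1{7\kappa\alpha}\le n_{\rm peak}\le\frac{81(L+1)}{s\,\kappa\alpha}.$$

For faint footprints, this range of $\kappa$ spans arbitrarily many decades. On a given lattice, $n_{\rm peak}$ is then of order $(1-w)/(wIC_{\max})$. A linear fit such as that of [1] can therefore not be a general law.

*Proof.* The lower bound is Lemma 1. Put $\mu=s/(10(L+1))$ and $n=\lceil4/(\mu\kappa\alpha)\rceil$. The assumptions give $2n\alpha\le0.01$.

Suppose the first $t\le2n$ walkers succeed, along paths $\pi_1,\dots,\pi_t$. By (1), $v$ lies between $0.99\,\alpha\sum_i1_{\pi_i}$ and $\alpha\sum_i1_{\pi_i}$. So (8) gives

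$$V(\mathbf 1)-V(0)\ge\alpha\sum_{i\le t}\Big[0.99\sum_{y\in\pi_i\setminus\{0,\mathbf 1\}}g(y)-1_{\pi_i}(\mathbf 1)\Big].$$

Consider a path ending in row $j$. It meets all levels from $j$ to $L$. If it passes through $\mathbf 1$, its two disjoint halves meet the levels $3,\dots,L$ and $3,\dots,j$ respectively. By (7), its bracket is in any case at least

$$\xi(j)=\min\big\{0.99(\Gamma_L-\Gamma_j),\ 0.99(\Gamma_L+\Gamma_j)-1\big\}\in[-1,1].$$

When $s$ and $L/s$ are large, the asymptotics of $\Gamma_j$ give $\xi\ge-0.02$ for $j<s$, $\xi\ge0.13$ for $s\le j\le2s$, and $\xi\ge0$ beyond. The mean of $\xi$ over a uniform row is thus at least $\mu$.

The destination rows are independent. By Hoeffding's inequality [12], the sum of the first $t$ values of $\xi$ is below $t\mu/2$ with probability at most $e^{-t\mu^2/8}$. If it is not, and $t\ge n$, then $\kappa(V(\mathbf 1)-V(0))\ge2$. By (6), the corner $0$ is then unreachable for the next walker. Therefore

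$$\mathbb P(N\ge2n)\le ne^{-n\mu^2/8}+e^{-n/(L+1)},$$

where the last term bounds the probability that none of the walkers $n+1,\dots,2n$ is bound for $0$.

For small $\kappa\alpha$, the right side is below $1/(4n)$. Some value of $p$ on $\{0,\dots,2n-1\}$ then exceeds $1/(4n)$, while no later value does. Hence $n_{\rm peak}<2n$, which gives the upper bound. ∎

## 6 Outlook

Catchment can be avoided without changing the walking rule. It suffices to keep $17\kappa W<1$, or $\kappa s\le0.48$ when the visibility is large. For slow weathering on large lattices, the number $0.48$ cannot be replaced by anything above $1/2$.

Several questions remain open. The constants $K$ and $K_\varepsilon$ have not been computed, and we have not shown that the transition occurs at a single value of $\kappa$. Our bounds on the decay rate are far apart, and convergence of $-n^{-1}\log\mathbb P(N\ge n)$ is not proved. Nor do our results explain the strip without prisons near the right border reported in [1]. It would also be interesting to treat $C_{\min}>0$, where the border itself exerts a force.

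## References

[1] S. Schöllmann, Caught active walkers, arXiv:cond-mat/0005226 (2000).

[2] D. Helbing, J. Keltsch, P. Molnár, Modelling the evolution of human trail systems, Nature 388, 47 (1997).

[3] D. Helbing, F. Schweitzer, J. Keltsch, P. Molnár, Active walker model for the formation of human and animal trail systems, Phys. Rev. E 56, 2527 (1997).

[4] A. Erschler, B. Tóth, W. Werner, Stuck walks, arXiv:1011.1103.

[5] D. Erhard, T. Franco, G. Reis, The directed edge reinforced random walk: the ant mill phenomenon, arXiv:1911.07295.

[6] W. T. Kranz, R. Golestanian, Trail-mediated self-interaction, arXiv:1811.05805.

[7] Y. Koren, J. Borenstein, Potential field methods and their inherent limitations for mobile robot navigation, Proc. IEEE Conf. Robotics and Automation, 1398 (1991).

[8] S. S. Ge, Y. J. Cui, New potential functions for mobile robot path planning, IEEE Trans. Robot. Autom. 16, 615 (2000).

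[9] S. J. Gilks, J. P. Hague, Mountain trail formation and the active walker model, arXiv:0812.1536.

[10] B. Wallace, A. Berdahl, Trail systems self-organize through individual route optimization, arXiv:2611.04346.

[11] D. Kious, C. Mailler, B. Schapira, Finding geodesics on graphs using reinforcement learning, arXiv:2010.04820.

[12] W. Hoeffding, Probability inequalities for sums of bounded random variables, J. Amer. Statist. Assoc. 58, 13 (1963).
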